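\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tU}{\tilde U}
\newcommand{\tL}{\tilde L}

\begin{document}

\title{Asymptotic Stability of Bounded Solutions of the Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benes, Hoffman and Wayne proved an exponentially weighted decay estimate for the Toda flow linearized about an $m$-soliton. We extend it to every bounded solution, with an exponent read off from the spectrum of the Lax operator. We also show that the nonlinear flow obeys the same estimate, for perturbations of any size and with no loss in the exponent. In particular, multi-solitons attract large perturbations of infinite energy at the optimal rate, on arbitrary bounded backgrounds. The proof combines a minimum principle for the particle displacements with a uniform Lipschitz bound for the B\"acklund transformation.
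\end{abstract}

\section{Introduction}

A lattice soliton moves faster than waves of small amplitude, so it leaves behind the radiation created by a perturbation. For the KdV equation, Pego and Weinstein \cite{PW} turned this mechanism into a stability theory by using a weight that grows exponentially in the direction of travel. We study such weights for the Toda lattice
\begin{equation}\label{eq:toda}
\ddot Q_n=e^{-(Q_n-Q_{n-1})}-e^{-(Q_{n+1}-Q_n)},\qquad n\in\Z .
\end{equation}

Let $\ell^2_a$ be the space with norm $\|v\|_a^2=\sum_n e^{2an}|v_n|^2$. Benes, Hoffman and Wayne \cite{BHW} considered an $m$-soliton with amplitude parameters $\kappa_j$ and a weight $0<a<2\min\kappa_j$. Their main theorem states that the linearized flow $\Phi(t,s)$ satisfies
\begin{equation}\label{eq:BHW}
\|\Phi(t,s)u\|_a\le Ke^{2\sinh(a/2)(t-s)}\|u\|_a,\qquad t\ge s,
\end{equation}
when $u$ is symplectically orthogonal to the $2m$ neutral modes. In a frame moving with speed $c$ this is decay at the rate $\beta=ca-2\sinh(a/2)$. They deduced that perturbations which are small in both $\ell^2$ and $\ell^2_a$ decay at every rate $\beta'<\beta$, once the soliton parameters are modulated.

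We prove three results. Theorem \ref{thm:lin} gives \eqref{eq:BHW} about every bounded solution. Theorem \ref{thm:nonlin} gives it for the difference of two solutions of the nonlinear equation, however far apart they are. Theorem \ref{thm:attr} deduces convergence to a multi-soliton at the rate $\beta$ itself.

As in \cite{MP,BHW}, we remove solitons one at a time with the B\"acklund transformation. Here the transformation is not linearized, and what remains at the end is an arbitrary solution without fast solitons. We therefore prove the nonlinear estimate first and obtain the linear one by differentiation.

\subsection{Lax Formulation}

Put $R_n=Q_{n+1}-Q_n$, $P=\dot Q$, $U=(R,P)$ and $\rho_n=e^{-R_n/2}$. Then \eqref{eq:toda} reads
\[
\dot R_n=P_{n+1}-P_n,\qquad \dot P_n=\rho_{n-1}^2-\rho_n^2 .
\]
Every datum in $\ell^\infty\times\ell^\infty$ generates a unique global solution in that space \cite[Ch.~12]{T}. We call these the \emph{bounded solutions}. On $\ell^2$, with basis $e_n$, define
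\[
(Lf)_n=\rho_nf_{n+1}+P_nf_n+\rho_{n-1}f_{n-1},\qquad
(Bf)_n=\tfrac12(\rho_{n-1}f_{n-1}-\rho_nf_{n+1}).
\]
Then $\dot L=BL-LB$. Hence $L(t)=V(t)L(0)V(t)^T$, where the orthogonal operator $V$ solves $\dot V=BV$, $V(0)=1$. We write $L_{\ge n}$ and $L_{\le n}$ for the restrictions of $L$ to half-lines. An $m$-soliton has spectrum $[-2,2]\cup\{2\cosh\kappa_j\}$, and its solitons move with speeds $\sinh\kappa_j/\kappa_j$.

Fix $a>0$ and an interval $I=[b-2c_0,b+2c_0]$ with $c_0>0$, and set
\[
\omega=2c_0\sinh(a/2),\qquad E=b+2c_0\cosh(a/2).
\]
A bounded solution is \emph{admissible} if $E\notin\spec L$ and only finitely many points of $\spec L$ exceed $E$. These points are simple eigenvalues $\lambda_1>\dots>\lambda_m$, which we call \emph{fast}. Let $\phi_j$ be their real unit eigenvectors. Two admissible solutions $U,\tU$ are \emph{matched} at time $s$ if they have the same fast eigenvalues and, at that time,
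\[
\lim_{n\to+\infty}\tilde\phi_j(n)^2/\phi_j(n)^2=1,\qquad j=1,\dots,m .
\]
For decaying solutions this says that the right norming constants of the fast eigenvalues agree.

A \emph{reference solution} is an admissible solution with only finitely many spectral points outside $I$. Every bounded solution is a reference solution for a suitable $I$. Indeed, any interval containing the essential spectrum in its interior will do, after an arbitrarily small enlargement if $E$ happens to be an eigenvalue.

\subsection{Main Results}

\begin{theorem}\label{thm:lin}
Let $U$ be a reference solution with $m$ fast eigenvalues, and let $\Phi(t,s)$ be the Toda flow linearized about $U$. There are a constant $K$ and closed subspaces $X(s)\subset\ell^2_a\times\ell^2_a$ of codimension at most $2m$ such that
\[
\|\Phi(t,s)u\|_a\le Ke^{\omega(t-s)}\|u\|_a\qquad\text{for all } u\in X(s),\ t\ge s .
\]
\end{theorem}

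\begin{theorem}\label{thm:nonlin}
Let $U$ be a reference solution. Let $\tU$ be an admissible solution that is matched with $U$ at time $s$, with $\|\tU(s)-U(s)\|_a<\infty$. Then
\[
\|\tU(t)-U(t)\|_a\le Ke^{\omega(t-s)}\|\tU(s)-U(s)\|_a\qquad\text{for all } t\ge s .
\]
\end{theorem}

In both theorems $K$ depends only on $a$, on $I$, and on the following spectral quantities:
\begin{itemize}
\item a bound $M$ for $\|L\|$ and $\|\tL\|$;
\item a bound $l$ for the number of spectral points of $L$ outside $I$;
\item a number $\eta>0$ such that $E,\lambda_1,\dots,\lambda_m$ are at least $\eta$ apart and neither operator has spectrum in $(E-\eta,E]$.
\end{itemize}
In particular $K$ does not depend on $s$ or on the positions of the solitons.

The double commutation method, recalled in Section \ref{sec:proofs}, inserts $m$ eigenvalues into the spectrum of a given solution. It produces the $2m$-parameter family of \emph{$m$-solitons on that background}. On the zero background these are the usual $m$-solitons.

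\begin{theorem}\label{thm:attr}
Let $U^0$ be a reference solution without fast eigenvalues. Let $\tU$ be any admissible solution with $\|\tU(0)-U^0(0)\|_a<\infty$, and let $m$ be the number of its fast eigenvalues. Then there is an $m$-soliton $U^m$ on the background $U^0$ such that
\[
\|\tU(t)-U^m(t)\|_a\le Ke^{\omega t}\|\tU(0)-U^m(0)\|_a<\infty\qquad\text{for all } t\ge0 .
\]
\end{theorem}

\begin{remark}
Take $U^0=0$ and $I=[-2,2]$. Then Theorem \ref{thm:attr} says that
\[
\|e^{a(n-ct)}(\tU(t)-U^m(t))\|_{\ell^2}=O(e^{-\beta t}),
\]
with constant soliton parameters. It applies in two notable cases.

First, it applies to all data in $\ell^2\cap\ell^2_a$, of any size, provided $2\cosh(a/2)$ is not an eigenvalue. For such data the essential spectrum is $[-2,2]$.

Second, it applies to an $m$-soliton with $2\min\kappa_j>a$ plus any $u_0\in\ell^2_a$ that is small in $\ell^\infty$. The number of fast eigenvalues is then still $m$, and they move by $O(\|u_0\|_{\ell^\infty})$. The perturbation need not be small in $\ell^2_a$ and need not decay at $-\infty$.
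\end{remark}

\begin{remark}
Section \ref{sec:opt} shows that, on the zero background, the exponent cannot be lowered and the finiteness of the spectrum above $E$ is necessary. We make no claim with the exact exponent when $E$ lies in the spectrum. Nor do we claim that $\omega$ is optimal for each individual background, for instance a periodic one.
\end{remark}

For lattices the weighted method goes back to Friesecke and Pego \cite{FP}. Mizumachi and Pego \cite{MP} proved \eqref{eq:BHW} for one Toda soliton. In the energy space, Mizumachi proved asymptotic stability of one soliton \cite{M09} and of trains of small FPU solitary waves \cite{M13}, and Hoffman and Wayne \cite{HW} proved orbital stability of Toda $m$-solitons. These results concern small perturbations of special solutions. We do not address the unweighted norm.

Riemann--Hilbert methods give detailed pointwise asymptotics for large data. See Kr\"uger and Teschl \cite{KT1,KT2} for constant and finite-gap backgrounds, and Lin, Yan and Zhang \cite{LYZ} for weaker decay. They require the perturbation to decay at both ends of the lattice. For general bounded solutions, Islambekov, Sims and Teschl \cite{IST} proved propagation bounds whose speed is a multiple of $\|L\|$. Such bounds do not separate solitons from radiation. The price of our generality is that, unlike \cite{BHW}, we use the Lax operator throughout.

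\section{Nonlinear stability of bounded Toda solutions}

We prove Theorem \ref{thm:nonlin} by induction on $m$. The case $m=0$ occupies Sections \ref{sec:min} and \ref{sec:free}. For the induction step we show that the B\"acklund transformation $U\mapsto U'$ (i) commutes with the flow, (ii) is Lipschitz, (iii) preserves matching, and (iv) has a Lipschitz inverse on matched pairs. We can then follow the lower route in the diagram
\[
\begin{array}{ccc}
(U,\tU)(s)&\longrightarrow&(U,\tU)(t)\\
\downarrow&&\uparrow\\
(U',\tU')(s)&\longrightarrow&(U',\tU')(t).
\end{array}
\]

The map $(R,P)(t)\mapsto(R(t/c_0)+2\log c_0,\ (P(t/c_0)-b)/c_0)$ preserves solutions and replaces $L$ by $(L-b)/c_0$. So from now on $I=[-2,2]$. We may also assume $s=0$, $M\ge E$ and $\eta\le\min(1,E-2)$. Constants $C$ depend only on $a,M,l,\eta$.

For any quantity $Z$ attached to a solution we write $\delta Z=\tilde Z-Z$. Let $v=(r,p)=\delta U$. Since $R$ need not be bounded uniformly in time, we work with the truncated distance
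\[
d_n=\min(1,|v_n|),\qquad D=\|d\|_a .
\]
We have $\rho_n,|P_n|\le M$, so $|p_n|+|\delta\rho_n|\le Cd_n$. The equations then give
\begin{equation}\label{eq:gron}
d_n(t)\le d_n(0)+C\int_0^t(d_{n-1}+d_n+d_{n+1})\,d\tau .
\end{equation}
Iterating \eqref{eq:gron} shows that $D(t)\le e^{Ct}D(0)$, so $D(t)$ is finite.

We will often use the following \emph{normalization}. Translating both solutions by one site multiplies every weighted norm by $e^{\pm a}$. To prove a translation invariant inequality $D_{\rm out}\le CD_{\rm in}$, it therefore suffices to bound $D_{\rm out}$ when $D_{\rm in}\le1$. In that case the input satisfies
\[
d_n\le\min(1,e^{-an}),\qquad d_n=|v_n|\ \text{ for } n\ge1 .
\]
Moreover, the sites $n\le n_0$ always contribute at most $Ce^{an_0}$ to $D_{\rm out}$.

Set $\theta_0=a/4$ and $c_*=\sinh\theta_0/\theta_0$, so that $ac_*<\omega$. The next lemma is the source of the exponent. For $t=0$ it is an estimate of the type in \cite{DMS}.

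\begin{lemma}[Resolvent estimate]\label{lem:res}
There is an integer $N_0$ with the following property. Let $H$ be a Jacobi matrix on $\Z$ or on a half-line, with $\|H\|\le M$ and at most $l$ spectral points outside $[-2,2]$. Let $t\ge0$, let $f$ be supported in $[n,\infty)$, and let $n-k\ge c_*t+N_0$. If $\lambda=z+z^{-1}$ with $0<|z|\le e^{-\theta_0}$, and $\operatorname{dist}(\lambda,\spec H)\ge\zeta>0$, then
\[
\bigl|e^{t\lambda/2}((\lambda-H)^{-1}f)_k\bigr|\le C_\zeta\,|z|^{n-k}\,e^{\frac t2\re(z^{-1}-z)}\,\|e^{tH/2}f\| .
\]
\end{lemma}

\begin{proof} See the Appendix. \end{proof}

\subsection{Displacements solve a minimum problem}\label{sec:min}

Let $\Delta_n(t)=\int_0^tP_n\,d\tau$ be the displacement of particle $n$. The following is a variational form of Symes' factorization \cite{Sy}.

\begin{lemma}\label{lem:min}
For every bounded solution,
\[
e^{\Delta_n(t)}=\min\bigl\{\ip{f}{e^{tL(0)}f}:\ f \text{ real and supported in }[n,\infty),\ f_n=1\bigr\}.
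\]
\end{lemma}

\begin{proof}
The operator $\Lambda=V(t)e^{tL(0)/2}$ satisfies $\Lambda^T\Lambda=e^{tL(0)}$ and $\dot\Lambda=(B+\frac12L(t))\Lambda$. Since $((B+\frac12L)f)_n=\rho_{n-1}f_{n-1}+\frac12P_nf_n$, both $\Lambda$ and $\Lambda^{-1}$ are lower triangular, and $\Lambda_{nn}=e^{\Delta_n/2}$. For $f$ as in the statement, $\|\Lambda f\|^2\ge(\Lambda f)_n^2=e^{\Delta_n}$. Equality holds for $f=\Lambda_{nn}\Lambda^{-1}e_n$.
\end{proof}

We also need a crude bound with no exponential growth in time.

\begin{lemma}\label{lem:crude}
Any two bounded solutions with $\|L\|,\|\tL\|\le M+1$ satisfy
\[
\sup_n|\delta\Delta_n(t)|\le C(1+t)^2\sum_k|v_k(0)|,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof} See the Appendix. \end{proof}

\subsection{Stability in the absence of fast solitons}\label{sec:free}

\begin{proposition}\label{pr:free}
If $m=0$, then $D(t)\le Ce^{\omega t}D(0)$ for $t\ge0$.
\end{proposition}

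\begin{proof}
Normalize so that $D(0)\le1$. In Steps 1--3 the symbols $d$, $v$, $L$, $\tL$ refer to time zero. Fix $t$ and $n$, and put $k_0=\lfloor n-c_*t\rfloor-N_0$. Let $\hat U$ be the solution whose datum agrees with $\tU(0)$ for $k<k_0$ and with $U(0)$ for $k\ge k_0$. There is a constant $k_1\ge1$ such that $k_0\ge k_1$ implies $\|\hat L-\tL\|\le Ce^{-ak_0}\le\eta/2$. Assume for now that $k_0\ge k_1$. Then the spectra of $L$ and $\hat L$ lie in $[-M-1,E-\eta/2]$.

\emph{Step 1: contours.} Choose $0<\epsilon\le a/4$ with $2\cosh(a/2-\epsilon)\ge E-\eta/4$, and let
\[
\theta_\pm=a/2\pm\epsilon(1+t)^{-1/2}.
\]
For $\theta=\theta_\pm$, let $\Gamma_\pm$ be the closed contour made of the right half of the ellipse $|z|=e^{-\theta}$, two horizontal segments at heights $\pm2\sinh\theta$, and a vertical segment at $\re\lambda=-M-2\cosh a$. It encloses both spectra, at a distance bounded below.

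Let $f$ be real and supported in $[n,\infty)$, with $\ip{f}{e^{tL}f}=1$, and put $F(\lambda)=e^{t\lambda/2}(\lambda-L)^{-1}f$. On the elliptic arc, $\re(z^{-1}-z)=2\sinh\theta\cos\vartheta$, where $\vartheta=\arg z\in[-\pi/2,\pi/2]$. On the rest of the contour, $|z|\le e^{-\theta}$ and $\re(z^{-1}-z)\le0$. Lemma \ref{lem:res} and integration in $\vartheta$ give
\begin{equation}\label{eq:F}
\int_{\Gamma_\pm}|F_k|^2|d\lambda|\le C(1+t)^{-1/2}e^{-2(n-k)\theta_\pm+2t\sinh\theta_\pm},\qquad k\le k_0 .
\end{equation}
Define $h_N=(1+t)^{-1/2}\min_\pm e^{-2N\theta_\pm+2t\sinh\theta_\pm}$ for $N\in\Z$. Expanding $\sinh$ about $a/2$ yields
\[
e^{aN}h_N\le\frac{Ce^{\omega t}}{\sqrt{1+t}}\exp\Bigl(-\frac{2\epsilon\,|N-t\cosh(a/2)|}{\sqrt{1+t}}\Bigr),
\]
and therefore
\begin{equation}\label{eq:h}
\sum_Ne^{aN}h_N\le Ce^{\omega t}.
\end{equation}

\emph{Step 2: comparison of $\hat U$ with $U$.} Let $W=\hat L-L$. With $\ip{\cdot}{\cdot}$ the bilinear pairing, the resolvent identity gives
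\[
\ip{f}{(e^{t\hat L}-e^{tL})f}=\frac1{2\pi i}\oint\Bigl(\ip{F}{WF}+\ip{WF}{(\lambda-\hat L)^{-1}WF}\Bigr)d\lambda .
\]
The first term in the integrand is $\sum_{k<k_0}(p_kF_k^2+2\,\delta\rho_k\,F_kF_{k+1})$. Each summand is analytic off $\spec L$, so we may integrate it over whichever of $\Gamma_\pm$ is better. By \eqref{eq:F} the total is at most $C(h*d)_n$.

The second term is at most $C\sum_{k<k_0}d_k^2(|F_k|^2+|F_{k+1}|^2)$ on either contour. Since $a/2\le2\theta_\pm\le3a/2$, the normalization gives $\sum_kd_k^2e^{2\theta_\pm k}\le C$. Its integral is therefore at most $Ch_n$.

We have shown that, for all real $f$ supported in $[n,\infty)$,
\[
|\ip{f}{(e^{t\hat L}-e^{tL})f}|\le\varepsilon_n\ip{f}{e^{tL}f},\qquad\varepsilon_n=C(h*d)_n+Ch_n .
\]
If $\varepsilon_n\le1/2$, Lemma \ref{lem:min} gives $|\hat\Delta_n-\Delta_n|\le2\varepsilon_n$. So in all cases $\min(1,|\hat\Delta_n-\Delta_n|)\le2\varepsilon_n$. By \eqref{eq:h} and Young's inequality, $\|\varepsilon\|_a\le Ce^{\omega t}$.

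\emph{Step 3: comparison of $\hat U$ with $\tU$.} Lemma \ref{lem:crude} gives
\[
|\tilde\Delta_n-\hat\Delta_n|\le C(1+t)^2\sum_{N\le c_*t+N_0+1}d_{n-N}.
\]
By Young's inequality the right side has weighted norm at most $C(1+t)^2e^{ac_*t}\le Ce^{\omega t}$. The sites with $k_0<k_1$, which we excluded, satisfy $n\le c_*t+C$ and contribute at most $Ce^{ac_*t}$. Hence $\xi=\delta\Delta$ satisfies
\begin{equation}\label{eq:xi}
\|\min(1,|\xi(t)|)\|_a\le Ce^{\omega t}\qquad\text{for all } t\ge0 .
\end{equation}

\emph{Step 4: return to $r$ and $p$.} We have $r_n(t)=r_n(0)+\xi_{n+1}(t)-\xi_n(t)$, so \eqref{eq:xi} also holds with $r$ in place of $\xi$. Next,
\[
p_n(t)=\xi_n(t+1)-\xi_n(t)-\int_0^1(1-\tau)\dot p_n(t+\tau)\,d\tau ,
\]
where $|\dot p_n|\le M^2(\min(1,|r_{n-1}|)+\min(1,|r_n|))$. Since $\min(1,\cdot)$ is subadditive, \eqref{eq:xi} holds for $p$ as well.
\end{proof}

\subsection{B\"acklund transformation commutes with the Toda flow}

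Now let $m\ge1$, and write $\lambda=\lambda_1$ and $\phi=\phi_1$. As $\lambda$ is the top of the spectrum, we can take $\phi$ strictly positive. Define
\[
x_n=\rho_n\phi_{n+1}/\phi_n,\qquad y_n=\rho_{n-1}\phi_{n-1}/\phi_n .
\]
Then
\begin{equation}\label{eq:U}
P_n=\lambda-x_n-y_n,\qquad\rho_n^2=x_ny_{n+1},\qquad0<x_n,y_n\le2M .
\end{equation}
The B\"acklund transform $U'$ of $U$ is defined by
\begin{equation}\label{eq:U'}
P_n'=\lambda-x_n-y_{n+1},\qquad\rho_n'^{\,2}=x_{n+1}y_{n+1}.
\end{equation}
This is the transformation of \cite{BHW}, written as a single commutation \cite{GT}. The next proposition is classical.

\begin{proposition}\label{pr:comm}
$U'$ is a bounded solution, and $\spec L'=\spec L\setminus\{\lambda\}$.
\end{proposition}

\begin{proof}
From $\dot\phi=B\phi$ we obtain
\begin{equation}\label{eq:phidot}
\partial_t\log\phi_n=\tfrac12(y_n-x_n).
\end{equation}
It follows that $\dot x_n=x_n(y_{n+1}-y_n)$ and $\dot y_n=y_n(x_n-x_{n-1})$. Substituting in \eqref{eq:U'} gives the Toda equations for $U'$. By \eqref{eq:U}, $\log x$ and $\log y$ are bounded at each time, so $U'$ is a bounded solution.

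Let $(Af)_n=\sqrt{x_n}\,f_n-\sqrt{y_{n+1}}\,f_{n+1}$. Then $A^TA=\lambda-L$ and $AA^T=\lambda-L'$, and $\ker A$ is spanned by $\phi$. The solutions of $A^Tg=0$ are the multiples of
\begin{equation}\label{eq:g}
g_n=(\rho_n\phi_n\phi_{n+1})^{-1/2}=\frac1{\sqrt{x_n}\,\phi_n}=\frac1{\sqrt{y_{n+1}}\,\phi_{n+1}} .
\end{equation}
This sequence is not in $\ell^2$. So $L'$ is unitarily equivalent to the restriction of $L$ to $\phi^\perp$.
\end{proof}

\subsection{B\"acklund transformation is Lipschitz and preserves matching}

For real $\mu$, let $G_n(\mu)$, $G_n^+(\mu)$, $G_n^-(\mu)$ be the $(n,n)$ entry of $(\mu-H)^{-1}$ for $H=L$, $L_{\ge n}$, $L_{\le n}$ respectively. Suppose $L\psi=\mu\psi$, with $\psi$ square summable at $+\infty$ and $\mu\notin\spec L_{\ge n}$. Then
\begin{equation}\label{eq:weyl}
\psi|_{[n,\infty)}=\rho_{n-1}\psi_{n-1}(\mu-L_{\ge n})^{-1}e_n,\qquad\psi_n=\rho_{n-1}G_n^+\psi_{n-1}.
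\end{equation}
The mirror image holds at $-\infty$. Define $a_1>a$ by $2\cosh(a_1/2)=E+\eta$, and put
\[
w_n=\sum_{k\le n}e^{-a_1(n-k)}d_k+\sum_{k>n}d_k .
\]
Then $\|w\|_a\le CD$, and $d_n,w_{n\pm1}\le Cw_n$.

\begin{lemma}\label{lem:green}
Let $E+\eta\le\mu\le M$. Let $H$ be one of $L$, $L_{\ge n}$, $L_{\le n}$, and let $\mathcal G$ be the corresponding entry. If the spectra of $H$ and $\tilde H$ lie below $\mu-\eta/4$, then
\[
1/(2M)\le\mathcal G,\tilde{\mathcal G}\le4/\eta,\qquad|\delta\log\mathcal G|\le Cw_n .
\]
\end{lemma}

\begin{proof}
The first claim follows from the spectral theorem. Let $u=(\mu-H)^{-1}e_n$ and $W=\tilde H-H$. Then
\[
|\delta\mathcal G|=|\ip{u}{Wu}+\ip{Wu}{(\mu-\tilde H)^{-1}Wu}|\le C\sum_kd_k(u_k^2+u_{k+1}^2).
\]
By the min-max principle $H$ has at most $l$ spectral points outside $[-2,2]$. Lemma \ref{lem:res} with $t=0$, together with $\|u\|\le4/\eta$, gives $u_k^2\le Ce^{-a_1(n-k)}$ for $k\le n$ and $u_k^2\le C$ for $k>n$.
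\end{proof}

For a unit vector $f$ supported in $[n,\infty)$ we have
\[
\ip{f}{Lf}\le E+\sum_j(\lambda_j-E)\sum_{k\ge n}\phi_j(k)^2 .
\]
So the spectra of $L_{\ge n}$ and $\tL_{\ge n}$ lie below $E+\eta/2$ for all sufficiently large $n$. For such $n$, Lemma \ref{lem:green} applies to $G_n^+(\lambda_j)$. By \eqref{eq:weyl} we then also have $\phi_j(n)\ne0$ and
\begin{equation}\label{eq:tail}
\sum_{k\ge n}\phi_j(k)^2\le C\phi_j(n)^2 .
\end{equation}

Below, $d'$, $D'$, $w'$ and $G'$ refer to the pair $U',\tU'$.

\begin{proposition}\label{pr:remove}
At any time, $D'\le CD$. Moreover $\delta\log x_n$ and $\delta\log y_n$ tend to zero as $n\to+\infty$.
\end{proposition}

\begin{proof}
Normalize so that $D\le1$, and let $T_n=\sum_{k\le n}\phi_k^2$. Every unit vector $f$ satisfies
\begin{equation}\label{eq:gap}
\ip{f}{Lf}\le\lambda-\eta\,(1-\ip{f}{\phi}^2).
\end{equation}
Hence $\spec L_{\le n}$ lies below $\lambda-\eta/4$ if $T_n\le3/4$, and $\spec L_{\ge n+1}$ does so if $T_n\ge1/4$. The same holds with tildes.

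We claim that there is a constant $n_0\ge1$ such that, for $n\ge n_0$, either both of $T_n,\tilde T_n$ are at most $3/4$ or both are at least $1/4$. Suppose that $T_n<1/4$; the case $\tilde T_n<1/4$ is symmetric. For $k\le n$ the mirror image of \eqref{eq:weyl} gives $T_k\le C\phi_{k+1}^2=C(T_{k+1}-T_k)$. So $T_k\le q^{n-k}$ with a constant $q<1$. Splitting the sum at $k=n/2$, we find
\[
|\ip{\phi}{(\tL-L)\phi}|\le C\sum_kd_k(\phi_k^2+\phi_{k+1}^2)\le C(q^{n/2}+e^{-an/2}).
\]
By \eqref{eq:gap} for $\tL$, the same bound holds for $1-\ip{\phi}{\tilde\phi}^2$. Both vectors are positive, so $\|\tilde\phi-\phi\|<1/4$ once $n\ge n_0$. Then $\tilde T_n<3/4$, which proves the claim.

In the first case of the claim $x_n=1/G_n^-(\lambda)$, and in the second $y_{n+1}=1/G_{n+1}^+(\lambda)$, for both solutions. Lemma \ref{lem:green} therefore bounds one of $\delta\log x_n$, $\delta\log y_{n+1}$. Their sum is $-r_n$, so
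\[
|\delta\log x_n|+|\delta\log y_{n+1}|\le Cw_n,\qquad n\ge n_0 .
\]
By \eqref{eq:U'}, $d_n'\le Cw_n$ for $n\ge n_0$, and both assertions follow.
\end{proof}

\begin{proposition}\label{pr:match}
If $U,\tU$ are matched at time $0$, then so are $U',\tU'$. Moreover $\lim_{n\to+\infty}\delta\log\phi_n(t)=0$ for every $t\ge0$.
\end{proposition}

\begin{proof}
For $j\ge2$ the unit eigenvector of $L'$ is $A\phi_j/\sqrt{\lambda-\lambda_j}$. For large $n$, \eqref{eq:weyl} gives
\[
(A\phi_j)_n=\sqrt{x_n}\,\phi_j(n)\bigl(1-\gamma_n\bigr),\qquad\gamma_n=G_{n+1}^+(\lambda_j)/G_{n+1}^+(\lambda).
\]
By the spectral theorem $\gamma_n\ge1+\eta/(2M)$. By Lemma \ref{lem:green}, $\gamma_n\le C$ and $\delta\gamma_n\to0$. Since also $\delta\log x_n\to0$, the first assertion follows. The second follows from \eqref{eq:phidot}, Proposition \ref{pr:remove} and dominated convergence.
\end{proof}

\subsection{Inverse B\"acklund transformation is Lipschitz on matched pairs}

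\begin{proposition}\label{pr:add}
At any time at which $D<\infty$ and $\lim_{n\to+\infty}\delta\log\phi_n=0$, we have $D\le CD'$.
\end{proposition}

\begin{proof}
Normalize so that $D'\le1$. By \eqref{eq:g}, the vector $f^{(n)}=g_n(\mathbf 1_{(-\infty,n]}-T_n)\phi$ satisfies $Af^{(n)}=e_n$ and is orthogonal to $\phi$. Thus $f^{(n)}=A^T(AA^T)^{-1}e_n$, and
\[
\ip{e_n}{(\lambda-L')^{-1}e_k}=\ip{f^{(n)}}{f^{(k)}}=g_nT_n\,g_k(1-T_k),\qquad n\le k .
\]
Consequently $\psi_k=g_k(1-T_k)$ is a positive solution of $L'\psi=\lambda\psi$ that is square summable at $+\infty$. The diagonal entry is $G_n'=g_nT_n\psi_n$, and so
\begin{equation}\label{eq:gpsi}
g_n=\psi_n+G_n'/\psi_n .
\end{equation}

The spectra of $L'$ and $\tL'$ lie below $\lambda-\eta$. Hence Lemma \ref{lem:green} bounds $\delta\log G_n'$ and $\delta\log G_n'^{+}$ by $Cw_n'$ for every $n$. Our hypotheses and \eqref{eq:g} give $\delta\log g_n\to0$ as $n\to+\infty$. Since $\psi_n=G_n'/(g_nT_n)$, also $\delta\log\psi_n\to0$. We may therefore sum the logarithm of $\psi_{k+1}/\psi_k=\rho_k'G_{k+1}'^{+}$ from $+\infty$. Together with \eqref{eq:gpsi} this gives
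\[
|\delta\log g_n|\le|\delta\log\psi_n|+|\delta\log G_n'|\le C\sum_{k\ge n}w_k',\qquad n\ge1 .
\]
Finally, $x_{n+1}=\rho_n'g_n/g_{n+1}$ and $y_{n+1}=\rho_n'g_{n+1}/g_n$. By \eqref{eq:U}, $d_n\le C\sum_{k\ge n-1}w_k'$ for $n\ge2$. The right side has weighted norm at most $C\|w'\|_a\le C$.
\end{proof}

\subsection{Nonlinear stability of the Toda flow}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
We first show that
\begin{equation}\label{eq:D}
D(t)\le Ce^{\omega t}D(0).
\end{equation}
For $m=0$ this is Proposition \ref{pr:free}. For $m\ge1$, Propositions \ref{pr:comm} and \ref{pr:match} show that $U',\tU'$ is a matched pair with $m-1$ fast eigenvalues and the same $M,l,\eta$. By Proposition \ref{pr:add}, the induction hypothesis and Proposition \ref{pr:remove},
\[
D(t)\le CD'(t)\le Ce^{\omega t}D'(0)\le Ce^{\omega t}D(0).
\]
The induction has $m\le l$ steps, so \eqref{eq:D} follows.

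It remains to remove the truncation. Normalize so that $\|v(0)\|_a\le1$. Choose $0<a'<a$ with $2\cosh(a'/2)\ge E-\eta/2$. The hypotheses hold for $a'$, with $\eta/2$ in place of $\eta$, and $\|d(0)\|_{a'}\le C$. By \eqref{eq:D} for $a'$, we can have $d_n(t)=1$ only if $n\le c't+C$, where $c'=2\sinh(a'/2)/a'<\omega/a$. At those sites we use $|v_n(t)|\le|v_n(0)|+Ct$, which follows from the equations. At all other sites $|v_n(t)|=d_n(t)$. Hence
\[
\|v(t)\|_a\le D(t)+1+Cte^{ac't}\le Ce^{\omega t}. \qedhere
\]
\end{proof}

We now recall the double commutation method \cite{GT}, \cite[Chs.~11, 14]{T}. Let $U$ be a bounded solution and let $\mu$ lie above $\spec L$. There is a nonzero solution $\psi$ of $L\psi=\mu\psi$, $\dot\psi=B\psi$ that is square summable at $+\infty$, unique up to a constant factor. Put $\tau_n=1+\sum_{k\ge n}\psi_k^2$. Then
\[
Q_n^+=Q_n+\log(\tau_n/\tau_{n+1})
\]
defines a bounded solution $U^+$ with $\spec L^+=\spec L\cup\{\mu\}$. The unit eigenvector for $\mu$ is $\psi_n/\sqrt{\tau_n\tau_{n+1}}$. A unit eigenvector $\phi$ of $L$ becomes the unit eigenvector
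\[
\phi_n^+=\Bigl(\tau_n\phi_n-\psi_n\sum_{k\ge n}\psi_k\phi_k\Bigr)\Big/\sqrt{\tau_n\tau_{n+1}} .
\]
An $m$-soliton on the background $U^0$ is the result of $m$ such steps.

\begin{proof}[Proof of Theorem \ref{thm:attr}]
Starting from $U^0$, we insert the fast eigenvalues of $\tL$ in increasing order. Suppose that the current solution $U$ satisfies $\|\tU(0)-U(0)\|_a<\infty$ and that $\mu=\lambda_j$ is next. By \eqref{eq:weyl} and Lemma \ref{lem:green}, the increments of $\log|\tilde\phi_j(n)/\psi_n|$ are summable at $+\infty$. So we can scale $\psi$ to make $\tilde\phi_j(n)^2/\psi_n^2\to1$.

Since $\tau_n\to1$, the new eigenvector of $L^+$ satisfies the matching condition. By \eqref{eq:tail}, each fast eigenvector inserted earlier satisfies $\phi_n^+/\phi_n\to1$, so it remains matched. By \eqref{eq:weyl} and the mirror image of Lemma \ref{lem:res} with $t=0$, we have $\psi_n^2=O(e^{-a_1n})$ as $n\to+\infty$. Since $\dot\tau_n=\rho_{n-1}\psi_{n-1}\psi_n$, it follows that $\|U^+(0)-U(0)\|_a<\infty$.

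After $m$ steps we have a reference solution $U^m$ that is matched with $\tU$, and Theorem \ref{thm:nonlin} applies.
\end{proof}

\section{Linear Stability}

We obtain Theorem \ref{thm:lin} by differentiating Theorem \ref{thm:nonlin} along curves of matched data. All operators in this section are taken at time $s$.

\subsection{The stable subspace}

For $\mu$ near $\lambda_j$, let $\psi(\mu)$ be a nonzero solution of $L\psi=\mu\psi$ that is square summable at $-\infty$ and analytic in $\mu$. Then $\psi(\lambda_j)$ is a multiple of $\phi_j$. Put $\sigma_k=\rho_k\psi_k\psi_{k+1}$. For finitely supported $u=(r,p)$ define
\[
\mathcal F_u(\mu)=\sum_k(p_k\psi_k^2-r_k\sigma_k).
\]
This is $\ip{\psi}{W\psi}$, where $W$ is the first variation of $L$ in the direction $u$. Let $X^0(s)$ be the space of finitely supported $u$ such that
\begin{equation}\label{eq:X}
\mathcal F_u(\lambda_j)=\partial_\mu\mathcal F_u(\lambda_j)=0,\qquad j=1,\dots,m .
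\end{equation}
These conditions do not depend on the normalization of $\psi$. Let $X(s)$ be the closure of $X^0(s)$ in $\ell^2_a\times\ell^2_a$. Finitely supported sequences are dense, so $X(s)$ has codimension at most $2m$.

\begin{lemma}\label{lem:indep}
The $2m$ functionals in \eqref{eq:X} are linearly independent on finitely supported sequences.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E(h)=\sum_j(\alpha_jh(\lambda_j)+\beta_j\partial_\mu h(\lambda_j))$ annihilates every $\psi_k^2$ and every $\sigma_k$. The eigenvalue equation gives the familiar recursion for squared eigenfunctions,
\[
(\mu-P_k)\psi_k^2=\sigma_k+\sigma_{k-1},\qquad(\mu-P_k)(\sigma_k-\sigma_{k-1})=\rho_k^2\psi_{k+1}^2-\rho_{k-1}^2\psi_{k-1}^2 .
\]
So $\mathcal E(\mu\psi_k^2)=0$, and $\mathcal E(\mu\sigma_k)$ is independent of $k$. Letting $k\to-\infty$ shows that $\mathcal E(\mu\sigma_k)=0$. Thus $h\mapsto\mathcal E(\mu h)$ has the same form and the same property as $\mathcal E$. By iteration, $\mathcal E(q\psi_k^2)=0$ for every polynomial $q$. Choose $k$ with $\phi_j(k)\ne0$ for all $j$. Hermite interpolation then gives $\alpha_j=\beta_j=0$.
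\end{proof}

\subsection{Linear stability of the Toda flow}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $u\in X^0(s)$. By Lemma \ref{lem:indep} there are finitely supported $u_1,\dots,u_{2m}$ on whose span the functionals \eqref{eq:X} are independent. Choose $n$ to the right of all these supports and that of $u$, with $\phi_j(n)\ne0$ for every $j$, and normalize $\psi_n=1$. No $\lambda_j$ lies in the spectrum of $L_{\le n-1}$ or $L_{\ge n+1}$. Hence
\[
\mathcal W(\mu)=1/G_n(\mu)=\mu-P_n-\rho_{n-1}^2G_{n-1}^-(\mu)-\rho_n^2G_{n+1}^+(\mu)
\]
is analytic near each $\lambda_j$ and depends smoothly on perturbations in the span of $u,u_1,\dots,u_{2m}$. It satisfies $\mathcal W(\lambda_j)=0$ and $\partial_\mu\mathcal W(\lambda_j)=\phi_j(n)^{-2}$. By the resolvent identity, its first variation in a direction $u'$ of that span is $-\mathcal F_{u'}$.

The implicit function theorem now gives data
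\[
U^\varepsilon(s)=U(s)+\varepsilon u+\sum_ib_i(\varepsilon)u_i,\qquad b_i(\varepsilon)=O(\varepsilon^2),
\]
for which $\mathcal W(\lambda_j)$ and $\partial_\mu\mathcal W(\lambda_j)$ are unchanged. Each $\lambda_j$ is then an eigenvalue of $L^\varepsilon$, and its unit eigenvector agrees with $\pm\phi_j$ on $[n,\infty)$. For small $\varepsilon$ there is no other spectrum above $E-\eta/2$. So $U^\varepsilon$ is matched with $U$, and Theorem \ref{thm:nonlin} holds with a constant independent of $\varepsilon$ and $u$.

The flow is smooth on $\ell^\infty\times\ell^\infty$, so $\varepsilon^{-1}(U^\varepsilon(t)-U(t))\to\Phi(t,s)u$ at each site. Fatou's lemma gives the estimate for $u\in X^0(s)$. It extends to $X(s)$ because $\Phi(t,s)$ is bounded.
\end{proof}

\begin{remark}
For an $m$-soliton with $a<2\min\kappa_j$, the space $X(s)$ is the symplectic complement $X_m(s)$ of \cite{BHW}. Indeed, solutions starting in $X(s)+X_m(s)$ are $O(e^{\omega t})$ in $\ell^2_a$. No nonzero combination of the $2m$ neutral modes has this property, since it persists near a soliton that moves faster than $\omega/a$. So the sum has codimension at least $2m$, and both spaces equal it.
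\end{remark}

\section{Optimality}\label{sec:opt}

We keep $I=[-2,2]$. The first proposition shows that $\omega$ cannot be lowered in Theorem \ref{thm:lin}, and hence not in Theorem \ref{thm:nonlin}.

\begin{proposition}
Let $U$ be a bounded solution with $U_n(s)\to0$ as $n\to+\infty$. On every closed subspace $X$ of finite codimension, $\Phi(t,s)$ has norm at least $e^{\omega(t-s)}$.
\end{proposition}

\begin{proof}
Let $\Phi_0(t)$ be the flow linearized about zero. After conjugation by $e^{an}$ it is a Fourier multiplier whose symbol has the eigenvalues $\exp(\pm2t\sinh\frac{a-i\vartheta}2)$. So its norm is at least $e^{\omega t}$.

For finitely supported $u$, put $u_n^{(j)}=e^{-aj}u_{n-j}$. These vectors have the same norm as $u$ and tend weakly to zero, so their distance from $X$ tends to zero. By \eqref{eq:gron}, $U_{n+j}(\tau)\to0$ as $j\to\infty$ for all $n$ and $\tau\ge s$. Duhamel's formula then gives $\|\Phi(t,s)u^{(j)}\|_a\to\|\Phi_0(t-s)u\|_a$.
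\end{proof}

The second shows that, on the zero background, the spectral hypothesis of Theorem \ref{thm:attr} is necessary except at the single point $E$.

\begin{proposition}
Let $U$ be an $m$-soliton with all $\kappa_j>a/2$. If a bounded solution satisfies $\|\tU(t)-U(t)\|_a=O(e^{\omega t})$ as $t\to\infty$, then $\spec\tL\cap(E,\infty)\subset\{\lambda_1,\dots,\lambda_m\}$.
\end{proposition}

\begin{proof}
Suppose not. By Shnol's theorem, for almost every point with respect to the spectral measure the eigenvalue equation has a nonzero polynomially bounded solution. So there is such a solution $\psi$ of $\tL(0)\psi=\mu\psi$ with $\mu=2\cosh\theta>E$ and $\mu\notin\spec L$. Evolve it by $\dot\psi=\tilde B\psi$, which preserves the eigenvalue equation. Since $\tilde B$ is antisymmetric, $\sum_ne^{-\varepsilon|n|}\psi_n^2$ grows at most like $e^{C\varepsilon t}$. Hence
\begin{equation}\label{eq:subexp}
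|\psi_n(t)|\le C_\varepsilon e^{\varepsilon(|n|+t)}\qquad\text{for every }\varepsilon>0 .
\end{equation}

Choose $c>\omega/a$ smaller than $\sinh\theta/\theta$ and than all the soliton speeds. Let $t\to\infty$ with $|n-ct|\le3$. Then $\|\tL_{\ge n}(t)-L_{\ge n}(t)\|\to0$ by hypothesis. Also $U(t)\to0$ uniformly on the sites $k\le c''t$, for some $c''>c$, by the resolution of $U$ into solitons \cite[Lemma 2.1]{BHW}.

As in the proof of Proposition \ref{pr:remove}, it follows that the mass of each $\phi_j(t)$ on $(-\infty,n]$ tends to zero. Their restrictions to $[n,\infty)$ are thus approximate eigenvectors of $L_{\ge n}(t)$. This operator has at most $m$ spectral points above $2$, so those points converge to the $\lambda_j$. Therefore $(\mu-\tL_{\ge n}(t))^{-1}$ is uniformly bounded for large $t$. The translates of $\tL_{\ge n}(t)$ converge strongly to the free half-line matrix, so $\tilde G_n^+(\mu)\to e^{-\theta}$.

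The resolvent is also bounded in spaces with a small exponential weight, so \eqref{eq:subexp} allows us to apply \eqref{eq:weyl}. Thus, for $|n-ct|\le1$ and $t$ large, $\psi_n\ne0$ and $\psi_{n\pm1}/\psi_n\to e^{\mp\theta}$. Consequently $\partial_t\log|\psi_n|\to\sinh\theta$. Following the ray, we find
\[
t^{-1}\log|\psi_{\lfloor ct\rfloor}(t)|\to\sinh\theta-c\theta>0,
\]
which contradicts \eqref{eq:subexp}.
\end{proof}

\section{Appendix: Two estimates for Jacobi matrices}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Assume $\|e^{tH/2}f\|=1$, and put $N=n-k$ and $F(\lambda)=e^{t\lambda/2}((\lambda-H)^{-1}f)_k$. Let $\nu$ be the spectral measure of $H$ for the pair $e_k$, $e^{tH/2}f$. It has total variation at most one, and
\[
F(\lambda)=\int\frac{e^{t(\lambda-x)/2}}{\lambda-x}\,d\nu(x).
\]
Let $q$ be the monic polynomial whose zeros are the spectral points of $H$ outside $[-2,2]$, and let $l'\le l$ be its degree. Then $qF$ is analytic off $[-2,2]$. With $\lambda=z+z^{-1}$, define
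\[
\Theta(z)=z^{N-l'}e^{t(z^{-1}-z)/2},\qquad g(z)=\frac{(z^{-1}-z)\,q(\lambda)F(\lambda)}{\Theta(z)} .
\]
Since $(H^jf)_k=0$ for $j<N$, we have $e^{-t\lambda/2}F=O(\lambda^{-N-1})$ at infinity. So $g$ is analytic in the unit disc, including at $z=0$. Write $g=\sum_{j\ge0}g_jz^j$.

Because $\Theta(1/z)=1/\Theta(z)$, the function $\chi_j=z^{-j}\Theta^{-1}+z^j\Theta$ is an entire function of $\lambda$. It is bounded by $2$ on $[-2,2]$, where $|z|=1$. Let $\varrho=e^{-\theta_0}$, and let $\Gamma$ be the positively oriented ellipse that corresponds to $|z|=\varrho$. Cauchy's formula gives
\[
g_j+\frac1{2\pi i}\oint_{|z|=\varrho}g\,\Theta^2z^j\,\frac{dz}z=\frac1{2\pi i}\oint_\Gamma qF\chi_j\,d\lambda=\int_{[-2,2]}q\chi_j\,d\nu .
\]
The right side is at most $C_1=2(M+2)^l$ in modulus. On $|z|=\varrho$ we have
\[
|\Theta|^2\le e^{-2(N-l)\theta_0+2t\sinh\theta_0}\le e^{-2(N_0-l)\theta_0},
\]
and we choose $N_0$ so that this is at most $(1-\varrho)/2$.

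Let $g_*=\max_{|z|=\varrho}|g|$. Then $|g_j|\le C_1+(1-\varrho)g_*/2$. Multiplying by $\varrho^j$ and summing gives $g_*\le C_1/(1-\varrho)+g_*/2$. By the maximum principle, $|g|\le2C_1/(1-\varrho)$ for $|z|\le\varrho$. Under the hypotheses of the lemma, $|z^{-1}-z|$ and $|z^{l'}q(\lambda)|$ are bounded below, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
We first consider the finite chain on $[-j,j]$ with free ends, for which Lemma \ref{lem:min} holds with the same proof. Let $Z_n$ be the principal minor of $e^{tL(0)}$ with indices $n,\dots,j$, and let $Z_{j+1}=1$. By Lemma \ref{lem:min} and Cramer's rule, $e^{\Delta_n(t)}=Z_n/Z_{n+1}$.

We use the positivity of these minors, as in Karlin and McGregor \cite{KM}. We have $Z_n=\ip{\mathbf e}{e^{t\mathcal L}\mathbf e}$, where $\mathbf e=e_n\wedge\dots\wedge e_j$ and $\mathcal L$ is the derivation induced by $L(0)$ on the exterior power. Use the basis of increasing wedge products. Since $L(0)$ is tridiagonal with $\rho_k>0$, the off-diagonal entries of $\mathcal L$ are nonnegative. So all entries of $e^{\tau\mathcal L}$ are nonnegative for $\tau\ge0$. The matrix $\partial\mathcal L/\partial P_k(0)$ is diagonal with entries $0$ and $1$. Duhamel's formula therefore gives $0\le\partial Z_n/\partial P_k(0)\le tZ_n$. Hence, along any solution of the finite chain,
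\begin{equation}\label{eq:kernel}
|\partial Q_n(t)/\partial P_k(\tau)|\le t-\tau,\qquad\tau\le t .
\end{equation}

Join the two data by a segment in the variables $(R,P)$, with direction $(r,p)=v(0)$. Along the segment the Lax matrices have norm at most $3(M+1)$, so $\rho_n\le3(M+1)$ at all times. The derivative $\xi$ of $\Delta$ along the segment satisfies $\xi(0)=0$, $\dot\xi(0)=p$ and
\[
\ddot\xi_n=\rho_n^2(\xi_{n+1}-\xi_n)-\rho_{n-1}^2(\xi_n-\xi_{n-1})+\rho_n^2r_n-\rho_{n-1}^2r_{n-1}.
\]
This is the linearized equation with a forcing term, and its Green's function is bounded by \eqref{eq:kernel}. So
\[
|\xi_n(t)|\le t\|p\|_{\ell^1}+9(M+1)^2t^2\|r\|_{\ell^1}.
\]
Integrating along the segment proves the lemma for finite chains, uniformly in $j$.

For the infinite chain, let $L_j$ be the restriction of $L(0)$ to $[-j,j]$, extended by zero. The operators $e^{tL_j}$ are uniformly bounded, uniformly positive, and converge strongly to $e^{tL(0)}$. The inverses of their restrictions to $[n,\infty)$ therefore converge strongly as well. The minimum in Lemma \ref{lem:min} is the reciprocal of the $(n,n)$ entry of that inverse. So the displacements of the finite chains converge to $\Delta_n(t)$, and the estimate passes to the limit.
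\end{proof}

\begin{thebibliography}{99}
\bibitem{BHW} G. N. Benes, A. Hoffman and C. E. Wayne, Asymptotic stability of the Toda $m$-soliton, arXiv:1010.5775.
\bibitem{DMS} S. Demko, W. F. Moss and P. W. Smith, Decay rates for inverses of band matrices, \emph{Math. Comp.} 43 (1984), 491--499.
\bibitem{FP} G. Friesecke and R. L. Pego, Solitary waves on FPU lattices II: linear implies nonlinear stability, \emph{Nonlinearity} 15 (2002), 1343--1359.
\bibitem{GT} F. Gesztesy and G. Teschl, Commutation methods for Jacobi operators, \emph{J. Differential Equations} 128 (1996), 252--299.
\bibitem{HW} A. Hoffman and C. E. Wayne, Orbital stability of localized structures via B\"acklund transformations, arXiv:1211.2836.
\bibitem{IST} U. Islambekov, R. Sims and G. Teschl, Lieb--Robinson bounds for the Toda lattice, arXiv:1204.5278.
\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959), 1141--1164.
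\bibitem{KT1} H. Kr\"uger and G. Teschl, Long-time asymptotics for the Toda lattice in the soliton region, \emph{Math. Z.} 262 (2009), 585--602.
\bibitem{KT2} H. Kr\"uger and G. Teschl, Stability of the periodic Toda lattice in the soliton region, \emph{Int. Math. Res. Not.} (2009), 3996--4031.
\bibitem{LYZ} Z. Lin, Z. Yan and G. Zhang, On the long-time asymptotics for the Toda lattice with low-regularity initial data, arXiv:2612.50168.
\bibitem{M09} T. Mizumachi, Asymptotic stability of lattice solitons in the energy space, \emph{Comm. Math. Phys.} 288 (2009), 125--144.
\bibitem{M13} T. Mizumachi, Asymptotic stability of $N$-solitary waves of the FPU lattices, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 393--457.
\bibitem{MP} T. Mizumachi and R. L. Pego, Asymptotic stability of Toda lattice solitons, \emph{Nonlinearity} 21 (2008), 2099--2111.
\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994), 305--349.
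\bibitem{Sy} W. W. Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, \emph{Physica D} 4 (1982), 275--280.
\bibitem{T} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.
\end{thebibliography}

\end{document}
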